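\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A capacity formula for the loss of mass]
{A capacity formula for the loss of mass in substochastic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary 47D06; secondary 60J45, 60J76, 60K05}
\keywords{stochastic semigroup, strongly stable semigroup, Martin capacity,
piecewise deterministic Markov process, fragmentation models}

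\begin{abstract}
For every semigroup on $L^1$ given by the Kato--Voigt perturbation theorem we
express the total loss of mass exactly through a capacity, which involves only
the Green operator of the jump chain and a truncated mean holding time. For
fragmentation with growth or decay and a separable kernel we deduce a necessary
and sufficient integral test for conservation of mass. For pure homogeneous
fragmentation we prove that an integral test valid for all rates exists if and
only if the kernel has a finite logarithmic moment.
\end{abstract}

\maketitle

\section{Introduction}

The density of a piecewise deterministic Markov process (PDMP) formally solves
an equation
\begin{equation}\label{eq:ev}
u'(t)=Au(t)+Bu(t)
\end{equation}
in a space $L^1=L^1(E,\mathcal E,m)$. The operator $A$ moves particles between
jumps and removes those which jump, and the positive operator $B$ puts them back
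at their new positions. The perturbation theorem of Kato and Voigt
\cite{kato,voigt} associates with \eqref{eq:ev} a minimal semigroup
$\{P(t)\}_{t\ge0}$ of positive contractions. Even when $\int_E(A+B)u\,dm=0$, mass
can disappear through infinitely many jumps in a finite time. The semigroup is
\emph{stochastic} if no mass is ever lost, and \emph{strongly stable} if
$\|P(t)u\|\to0$ as $t\to\infty$ for all $u$.

Tyran-Kami\'nska \cite[Theorems 3.4 and 3.5]{TK} characterized these two cases
by means of the functions
\begin{equation}\label{eq:fl}
f_\lambda=\lim_{n\to\infty}(BR(\lambda,A))^{*n}1,\quad \lambda>0,
\end{equation}
and identified $f_\lambda$, for a PDMP, with the Laplace transform of the
explosion time \cite[Theorem 5.2]{TK}. In terms of the simpler operator
$K=\lim_{\lambda\downarrow0}BR(\lambda,A)$, which describes the chain of
post-jump positions, she obtained a sufficient condition: if $K$ is mean ergodic
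then the semigroup is stochastic \cite[Theorem 3.6]{TK}. Later work
\cite{MKV,ALMK,wong} treats individual trajectories, formally dissipative
equations, and abstract state spaces. Its criteria are expressed through the
iterates of $BR(\lambda,A)$, the Dyson--Phillips expansion, or a uniqueness or
adjoint eigenvalue problem. For criteria based on Lyapunov functions see
\cite{wagner,MP}.

In probabilistic terms one has to decide whether an additive functional is
finite. Following Batty \cite{batty}, Kolb and Savov \cite{KS} and Baguley,
D\"oring and Kyprianou \cite{BDK} characterized finiteness by the convergence of
a potential outside some set which the process can avoid. Those tests presuppose
a knowledge of the avoidable sets, and they do not evaluate the probability in
question. A bound involving nothing but the Green function is due to Benjamini,
Pemantle and Peres \cite{BPP}: the probability that a transient chain on a
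countable space visits a set infinitely often equals the asymptotic Martin
capacity of the set up to a factor of two. This two-sided form is still the one
in use; see e.g.\ \cite{ast}.

Our aim is an exact formula, valid for every Kato--Voigt semigroup. Suppose for
the moment that $\int_E(A+B)u\,dm=0$, and write
\[
\pr uv=\int_E uv\,dm,\qquad U=\sum_{n=0}^\infty K^n,\qquad w=R(1,A)^*1 .
\]
For a pure jump process with rate $\varphi$ we have $w=1/(1+\varphi)$. We prove
in Theorem~\ref{thm:main} that for every $u\in L^1_+$
\begin{equation}\label{eq:intro}
\|u\|-\lim_{t\to\infty}\|P(t)u\|
=\lim_{n\to\infty}\int_{\{Uu<\infty\}}K^nu\,dm
-\limsup_{\substack{0\le v\le w\\ \pr{Uu}v\to\infty}}
\frac{\pr{Uu}{v}^2}{2\pr{Uu}{v\,U^*v}} .
\end{equation}
The last term is a capacity. If $K$ is stochastic and $Uu$ is finite, then this
capacity is precisely the mass which remains in the system. Formula
\eqref{eq:intro} covers both extreme cases and all intermediate ones, contains
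no resolvent parameter, and needs no irreducibility, symmetry or topological
assumption. With one more term it also holds when $\int_E(A+B)u\,dm\le0$. One of
the two inequalities in \eqref{eq:intro} comes from the second moment method, as
in \cite{KoSt,BPP}. The new point is that this method loses nothing. In
particular, the factor of two can be removed from the asymptotic estimate of
\cite{BPP} (Corollary~\ref{cor:BPP}).

It is natural to ask whether the capacity can be replaced by a single integral.
We answer this for the two families of fragmentation kernels considered in
\cite[Section 6]{TK}. For pure fragmentation with a homogeneous kernel, integral
tests are known for rates that are monotone near zero \cite{filippov,haas}. We
show that a test valid for all rates exists if and only if the kernel has a
finite logarithmic moment (Theorem~\ref{thm:hom}). So the answer is negative in
general. Models with growth or decay were studied in \cite{AB04,ban04,BA,TK}
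under additional assumptions on the coefficients. For a separable kernel we give
a necessary and sufficient test and the exact remaining mass
(Theorems~\ref{thm:growth} and~\ref{thm:decay}). For growth or decay with other
kernels our criterion stays in the variational form \eqref{eq:intro}.

The paper is organized as follows. Section~\ref{sec:pre} introduces $K$, $w$ and
the associated Markov chain. In Section~\ref{sec:chain} we compute the
probability that a series along a Markov chain diverges.
Section~\ref{sec:main} contains the main theorem and its consequences, and
Section~\ref{sec:PDMP} its form for PDMPs. Fragmentation equations are treated in
Section~\ref{sec:frag}.

\section{Preliminaries}\label{sec:pre}

Let $(E,\mathcal E,m)$ be a $\sigma$-finite measure space and let $\|\cdot\|$ be
the norm of $L^1$. A \emph{density} is an element of $L^1_+$ of norm one. A
positive operator is \emph{stochastic} if it preserves the norm on $L^1_+$.
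Positive operators are extended to nonnegative measurable functions by monotone
limits, and $0\cdot\infty=0$. We assume that
\begin{enumerate}
\item[(G1)] $A$ generates a substochastic semigroup, i.e.\ a $C_0$-semigroup of
positive contractions on $L^1$;
\item[(G2)] $\DD(B)\supseteq\DD(A)$ and $Bu\ge0$ for $u\in\DD(A)_+$;
\item[(G3)] $\int_E(Au+Bu)\,dm\le0$ for $u\in\DD(A)_+$.
\end{enumerate}
If equality always holds in (G3), as is assumed in \cite{TK}, we call the pair
$(A,B)$ \emph{balanced}. Put $T_\lambda=BR(\lambda,A)$ for $\lambda>0$.

\begin{thm}\cite{kato,voigt,BA,MKV}\label{thm:KV}
There is a smallest substochastic semigroup $\{P(t)\}_{t\ge0}$ whose generator
$C$ extends $(A+B,\DD(A))$, and
\begin{equation}\label{eq:res}
R(\lambda,C)u=\sum_{n=0}^\infty R(\lambda,A)T_\lambda^nu,\quad u\in L^1,\
\lambda>0.
\end{equation}
The operator $C$ is the closure of $(A+B,\DD(A))$ if and only if
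$\|T_1^nu\|\to0$ for all $u\in L^1$.
\end{thm}

Let $s_\lambda=\lambda R(\lambda,A)^*1$ and define $k_\lambda\ge0$ by
$\pr u{k_\lambda}=-\int_E(A+B)R(\lambda,A)u\,dm$. Integrating the identity
$(A+B)R(\lambda,A)u=\lambda R(\lambda,A)u-u+T_\lambda u$ we obtain
\begin{equation}\label{eq:w}
w_\lambda:=1-T_\lambda^*1=s_\lambda+k_\lambda .
\end{equation}
Thus $T_\lambda$ is a positive contraction. Since $R(\lambda,A)$ is positive and
one-to-one, we have $0<s_\lambda\le w_\lambda\le1$ a.e. If $u\ge0$ and
$\lambda<\mu$, then $R(\lambda,A)u-R(\mu,A)u\in\DD(A)_+$. Hence $T_\lambda$ and
$k_\lambda$ increase as $\lambda$ decreases, and we can define
\[
Ku=\lim_{\lambda\downarrow0}T_\lambda u,\qquad
k=\lim_{\lambda\downarrow0}k_\lambda,\qquad w=w_1 .
\]
The operator $K$ is a positive contraction. For a balanced pair, $k=0$ and
$w=R(1,A)^*1$.

\begin{lem}\label{lem:w}
If $0<\lambda<\mu$ then $w_\lambda\le w_\mu\le(\mu/\lambda)w_\lambda$.
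\end{lem}
\begin{proof}
The resolvent identity gives $T_\lambda-T_\mu=(\mu-\lambda)T_\mu R(\lambda,A)$.
Therefore
$0\le w_\mu-w_\lambda=(\mu-\lambda)R(\lambda,A)^*T_\mu^*1
\le(\mu-\lambda)s_\lambda/\lambda$, and $s_\lambda\le w_\lambda$.
\end{proof}

We may assume that every positive contraction $T$ on $L^1$ is induced by a
substochastic kernel $\mathcal T$, in the sense that
$T^*v(x)=\int v(y)\mathcal T(x,dy)$ a.e. This is automatic on a Borel space. In
general, replace $m$ by an equivalent probability measure and pass to the Stone
model \cite[Chapter 12]{EFHN}, in which $L^\infty$ is identified with $C(\Omega)$
for a compact space $\Omega$. For each $x\in\Omega$ the map $v\mapsto T^*v(x)$ is
then a positive functional on $C(\Omega)$, and the Riesz theorem provides a kernel
on the Baire sets. None of the quantities in our results is changed by these
isomorphisms.

Let $(\xi_n)_{n\ge0}$ be the Markov chain whose kernel induces $K$, the missing
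mass being sent to an absorbing state $\Delta$. All functions vanish at $\Delta$.
We write $\PP_x$ for the law of the chain started at $x$, and $\PP_u$ for its law
when $\xi_0$ has the density $u$. Under $\PP_u$ the distribution of $\xi_n$ on $E$
has the density $K^nu$. Consequently, $\PP_u$ does not depend on the choice of the
kernel, and functions defined a.e.\ can be evaluated along the chain.

\section{Series along Markov chains}\label{sec:chain}

In this section $(\xi_n)_{n\ge0}$ is any time-homogeneous Markov chain on a
measurable space, possibly killed, with any initial distribution. Let $(\FF_n)$ be
its natural filtration. For a measurable $v\ge0$ put
\[
Z(v)=\sum_{n=0}^\infty v(\xi_n),\qquad \nu(v)=\EE Z(v),\qquad Vv(x)=\EE_xZ(v),
\]
so that $\nu$ is the Green measure. Expanding the square and using the Markov
property, we get
\begin{equation}\label{eq:second}
\EE Z(v)^2+\nu(v^2)=2\,\EE\sum_{n}v(\xi_n)\sum_{l\ge n}v(\xi_l)=2\nu(vVv).
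\end{equation}
For a measurable $a$ with $0\le a\le 1$ let
$\Pi_n(a)=\prod_{l\ge n}(1+a(\xi_l))^{-1}$. This product vanishes exactly when
$Z(a)=\infty$, and
\begin{equation}\label{eq:tel}
a(\xi_n)\Pi_n(a)=\Pi_{n+1}(a)-\Pi_n(a).
\end{equation}

\begin{thm}\label{thm:chain}
Let $w$ be a measurable function such that $0\le w\le1$ and $\nu$ is
$\sigma$-finite on $\{w>0\}$. Then, with $\sup\emptyset=0$,
\begin{equation}\label{eq:chain}
\PP(Z(w)=\infty)=\lim_{M\to\infty}\sup\Bigl\{\frac{\nu(v)^2}{2\nu(vVv)}:
0\le v\le w,\ M\le\nu(v)<\infty\Bigr\}.
\end{equation}
\end{thm}
\begin{proof}
Let $\Omega_\infty=\{Z(w)=\infty\}$ and $p=\PP(\Omega_\infty)$, and denote the
right-hand side by $c$. Suppose that $0<L<M\le\nu(v)<\infty$, $0\le v\le w$, and
$\nu(vVv)<\infty$. Since $Z(v)\le Z(w)$, the Cauchy--Schwarz inequality and
\eqref{eq:second} give
\[
\nu(v)\le L+\EE\bigl(Z(v)1_{\{Z(w)>L\}}\bigr)
\le L+\bigl(2\nu(vVv)\,\PP(Z(w)>L)\bigr)^{1/2}.
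\]
Hence the supremum in \eqref{eq:chain} is at most $(1-L/M)^{-2}\PP(Z(w)>L)$.
Letting first $M\to\infty$ and then $L\to\infty$ we obtain $c\le p$.

To prove that $c\ge p$ we may assume that $p>0$. We shall construct functions $v$
for which $Z(v)$ approximates $1_{\Omega_\infty}$ in $L^2(\PP)$. By
$\sigma$-finiteness and monotone convergence, for each $i\in\mathbb N$ there is a
set $E_i$ of finite measure $\nu$ such that
\begin{equation}\label{eq:Ei}
\PP\bigl(\Omega_\infty\cap\{Z(w1_{E_i})<i^2\}\bigr)\le1/i.
\end{equation}
Define
\[
a_i=w1_{E_i}/i,\qquad v_i(x)=a_i(x)\,\EE_x\Pi_0(a_i).
\]
(This is the classical last exit construction, for a randomly thinned set of
visits.) We have $0\le v_i\le w/i$ and
$v_i(\xi_l)=\EE(a_i(\xi_l)\Pi_l(a_i)\mid\FF_l)$. Since $Z(a_i)<\infty$ a.s., the
products $\Pi_l(a_i)$ tend to $1$ as $l\to\infty$, and \eqref{eq:tel} yields
\begin{equation}\label{eq:cond}
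\EE\Bigl(\sum_{l\ge n}v_i(\xi_l)\Bigm|\FF_n\Bigr)
=1-\EE(\Pi_n(a_i)\mid\FF_n)\le1 .
\end{equation}
In particular, $\EE Z(v_i)\le1$ and, by \eqref{eq:second}, $\EE Z(v_i)^2\le2$.

Fix $n$ and let $i\to\infty$. Outside $\Omega_\infty$ we have
$\Pi_n(a_i)\ge e^{-Z(w)/i}\to1$. On $\Omega_\infty$, apart from the event in
\eqref{eq:Ei}, we have for large $i$
\[
\Pi_n(a_i)\le\Bigl(1+\sum_{l\ge n}a_i(\xi_l)\Bigr)^{-1}\le(1+i-n/i)^{-1}.
\]
Thus $1-\Pi_n(a_i)\to1_{\Omega_\infty}$ in $L^1(\PP)$. As
$\sum_{l<n}v_i(\xi_l)\le n/i$, it follows from \eqref{eq:cond} that
\[
\EE(Z(v_i)\mid\FF_n)\to\PP(\Omega_\infty\mid\FF_n)\quad\text{in }L^1(\PP).
\]
The sequence $(Z(v_i))$ is bounded in $L^2(\FF_\infty)$, and the bounded variables
that are measurable with respect to some $\FF_n$ are dense in this space.
Therefore $Z(v_i)\to1_{\Omega_\infty}$ weakly in $L^2(\PP)$.

By Mazur's theorem and the linearity of $Z$, for each $j$ there is a finite convex
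combination $\tilde v_j$ of the functions $v_i$, $i\ge j$, such that
$Z(\tilde v_j)\to1_{\Omega_\infty}$ in the norm of $L^2(\PP)$. Since
$\tilde v_j\le w/j$, we have
\[
\nu(\tilde v_j)\to p,\qquad \EE Z(\tilde v_j)^2\to p,\qquad
\nu(\tilde v_j^2)\le1/j,
\]
and so $2\nu(\tilde v_jV\tilde v_j)\to p$, by \eqref{eq:second}. The functions
$j\tilde v_j$ lie between $0$ and $w$, and their integrals $\nu(j\tilde v_j)$ are
finite and tend to infinity. The quotient in \eqref{eq:chain} is not changed by
scaling, so along these functions it converges to $p^2/p=p$.
\end{proof}

Consider a transient chain on a countable space, started at a point $o$ from which
all states are accessible, and let $\mathsf G$ be its Green function. The Martin
capacity $\mathrm{Cap}(F)$ of a set $F$ is the reciprocal of the infimum of
$\sum_{x,y}\theta(x)\theta(y)\mathsf G(x,y)/\mathsf G(o,y)$ over probability
measures $\theta$ on $F$. The asymptotic capacity $\mathrm{Cap}^{(\infty)}(F)$ is
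the infimum of $\mathrm{Cap}(F\setminus F_0)$ over finite sets $F_0$. By
\cite[Theorem 2.2]{BPP}, the probability of infinitely many visits to $F$ lies
between $\frac12\mathrm{Cap}^{(\infty)}(F)$ and $\mathrm{Cap}^{(\infty)}(F)$. The
lower bound is always attained.

\begin{cor}\label{cor:BPP}
For every set $F$ we have
$\PP_o(\xi_n\in F\text{ infinitely often})=\frac12\mathrm{Cap}^{(\infty)}(F)$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:chain} to $w=1_{F\setminus F_0}$. The measure
$\theta=v\nu/\nu(v)$ has energy $\nu(vVv)/\nu(v)^2$, so the probability is at most
$\frac12\mathrm{Cap}(F\setminus F_0)$ for every finite $F_0$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:chain} also applies to the perpetual integrals of \cite{KS,BDK}
when the integrand $w$ is bounded and the potential measure is $\sigma$-finite.
Indeed, let $\xi_n$ be the position of a measurable Markov process $X$ at the $n$th
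point of an independent Poisson process. Conditioning on $X$ shows that
$Z(w)=\infty$ if and only if $\int_0^\infty w(X(t))\,dt=\infty$, almost surely.
\end{rem}

\section{Loss of mass for perturbed semigroups}\label{sec:main}

We return to the setting of Section~\ref{sec:pre}. The functions $f_\lambda$ from
\eqref{eq:fl} satisfy $T_\lambda^*f_\lambda=f_\lambda$ and increase as $\lambda$
decreases. Their limit
\[
f=\lim_{\lambda\downarrow0}f_\lambda
\]
therefore satisfies $0\le f\le1$ and $K^*f=f$. We first show that $f$ is
determined by $K$ and $w$. For pure jump processes this is the classical criterion
that explosion means convergence of $\sum1/\varphi(\xi_n)$; see
\cite[Proposition 12.19]{kallenberg}.

\begin{prop}\label{prop:f}
Let $\Omega_0=\{\xi_n\in E\text{ for all }n\}\cap\{Z(w)<\infty\}$. Then
$f(x)=\PP_x(\Omega_0)$ for a.e.\ $x$. Moreover, each of the conditions $f_1=0$ and
$\|f\|_\infty<1$ is equivalent to $f=0$.
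\end{prop}
\begin{proof}
Fix a density $u$ and $\lambda>0$. Write the kernel of $K$ as the sum of kernels
of $T_\lambda$ and $K-T_\lambda$, and construct the chain so that each step records
which of the two was used. A step from a point of $E$ is \emph{regular} if it uses
the first kernel. All other steps from $E$, including a step to $\Delta$, are
\emph{irregular}. Given the past, the probability that an irregular step is made at
time $n$ is $w_\lambda(\xi_n)$. By L\'evy's conditional Borel--Cantelli lemma (see
\cite[Chapter 7]{kallenberg}), almost surely the number of irregular steps is
finite if and only if $Z(w_\lambda)<\infty$. By Lemma~\ref{lem:w}, this is
equivalent to $Z(w)<\infty$.

Now $\pr{K^nu}{f_\lambda}$ is the probability that $\xi_n\in E$ and that all steps
from time $n$ on are regular. Hence
\begin{equation}\label{eq:up}
\pr{K^nu}{f_\lambda}\uparrow\PP_u(\Omega_0)\quad\text{as }n\to\infty .
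\end{equation}
Taking $n=0$ and $\lambda\downarrow0$ gives $\pr uf\le\PP_u(\Omega_0)$. On the
other hand, $\pr uf=\pr{K^nu}f\ge\pr{K^nu}{f_1}$, and the reverse inequality
follows from \eqref{eq:up}. This proves the first claim.

If $f_1=0$ then $f=0$, by \eqref{eq:up}. The event $\Omega_0$ is shift invariant,
so $f(\xi_n)=\PP_u(\Omega_0\mid\FF_n)\to1_{\Omega_0}$ a.s. Thus $\|f\|_\infty<1$
implies $\PP_u(\Omega_0)=0$ for all $u$. The converse implications are obvious.
\end{proof}

For $u\in L^1_+$ and $v\in L^\infty_+$ let $Uu=\sum_{n\ge0}K^nu$ and
$U^*v=\sum_{n\ge0}K^{*n}v$; these sums may be infinite. Put $D_u=\{Uu<\infty\}$ and
define the \emph{escaping mass} and the \emph{capacity} by
\begin{align*}
e(u)&=\lim_{n\to\infty}\int_{D_u}K^nu\,dm,\\
\cp(u)&=\lim_{M\to\infty}\sup\Bigl\{\frac{\pr{Uu}v^2}{2\pr{Uu}{v\,U^*v}}:
0\le v\le w,\ M\le\pr{Uu}v<\infty\Bigr\}.
\end{align*}
The existence of the first limit is shown in the proof below. The following is our
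main result.

\begin{thm}\label{thm:main}
Assume \textup{(G1)--(G3)}. For every $u\in L^1_+$ we have
\begin{equation}\label{eq:fcap}
\pr uf=e(u)-\cp(u)
\end{equation}
and
\begin{equation}\label{eq:main}
\|u\|-\lim_{t\to\infty}\|P(t)u\|=\pr{Uu}k+e(u)-\cp(u).
\end{equation}
The generator $C$ is the closure of $(A+B,\DD(A))$ if and only if $\cp(u)=e(u)$ for
some, equivalently for every, $u\in L^1$ with $u>0$ a.e.
\end{thm}
\begin{proof}
By homogeneity we may assume that $u$ is a density. Write $D=D_u$. If $u'\in L^1_+$
vanishes on $D$, then $u'\le\varepsilon Uu$ for all $\varepsilon>0$. Hence
$Ku'\le\varepsilon KUu\le\varepsilon Uu$, and $Ku'$ vanishes on $D$ as well.
Therefore, $\PP_u$-a.s., the chain does not return to $D$ once it is outside $D$.
It follows that $\int_DK^nu\,dm$ decreases to
\[
e(u)=\PP_u(\Omega_1),\quad\text{where }\Omega_1=\{\xi_n\in D\text{ for all }n\}.
\]

Let $\psi(x)=\EE_x\Pi_0(w)$. Summing \eqref{eq:tel} over $n$ and taking
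expectations we obtain $\pr{Uu}{w\psi}\le1$. Since $w>0$ a.e., we have $\psi=0$
a.e.\ on $E\setminus D$. By the Markov property, $Z(w)=\infty$ on almost every path
which enters $E\setminus D$. Thus $\Omega_0\subseteq\Omega_1$ a.s. Also
$\{Z(w1_D)=\infty\}\subseteq\Omega_1$ a.s., and $Z(w1_D)=Z(w)$ on $\Omega_1$. Hence
\[
\PP_u(\Omega_1)=\PP_u(\Omega_0)+\PP_u(Z(w1_D)=\infty).
\]
The Green measure $Uu\,dm$ is $\sigma$-finite on $D$, and every $v\ge0$ with
$\pr{Uu}v<\infty$ vanishes a.e.\ outside $D$. So Theorem~\ref{thm:chain}, applied
to $w1_D$, shows that the last probability is $\cp(u)$. Together with
Proposition~\ref{prop:f} this gives \eqref{eq:fcap}.

From \eqref{eq:res} and \eqref{eq:w} we get
\[
\|\lambda R(\lambda,C)u\|=\sum_{n=0}^\infty\pr{T_\lambda^nu}{w_\lambda-k_\lambda}
=\|u\|-\pr u{f_\lambda}-\sum_{n=0}^\infty\pr{T_\lambda^nu}{k_\lambda}.
\]
The left-hand side equals $\lambda\int_0^\infty e^{-\lambda t}\|P(t)u\|\,dt$, and
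$\|P(t)u\|$ is non-increasing in $t$. Letting $\lambda\downarrow0$ and using
monotone convergence, we obtain
\[
\lim_{t\to\infty}\|P(t)u\|=\|u\|-\pr uf-\pr{Uu}k,
\]
which is \eqref{eq:main}. Finally, $C$ is the closure of $A+B$ if and only if
$f_1=0$, by Theorem~\ref{thm:KV}. The last assertion thus follows from
Proposition~\ref{prop:f} and \eqref{eq:fcap}.
\end{proof}

From now on all pairs are balanced. Then $\lim_t\|P(t)u\|=\pr u{1-f}$ for $u\ge0$,
so the semigroup is stochastic when $f=0$ and strongly stable when $f=1$, and only
then.

\begin{cor}\label{cor:ext}
Let $u$ be a density with $u>0$ a.e.
\begin{enumerate}
\item $\{P(t)\}_{t\ge0}$ is stochastic if and only if $\cp(u)=e(u)$.
\item $\{P(t)\}_{t\ge0}$ is strongly stable if and only if $K$ is stochastic,
$Uu<\infty$ a.e., and $\cp(u)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Use \eqref{eq:fcap} and note that $e(u)=1$ if and only if $D_u=E$ a.e.\ and
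$K^*1=1$.
\end{proof}

The next corollary identifies the weakest condition on a stochastic operator $K$
that can replace mean ergodicity in \cite[Theorem 3.6]{TK}.

\begin{cor}
If $e(u)=0$ for some $u>0$ a.e., in particular if $K$ is mean ergodic, then
$\{P(t)\}_{t\ge0}$ is stochastic. Conversely, every stochastic operator $K$ with
$e(u)>0$ for some $u\in L^1_+$ arises from a balanced pair whose semigroup is not
stochastic.
\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:fcap}. The averages $N^{-1}\sum_{n<N}K^nu$
tend to zero a.e.\ on $D_u$, so $e(u)=0$ if they converge in $L^1$. For the converse
choose $w$ with $0<w<1$ and $\pr{Uu}{w1_{D_u}}<\infty$, and let $\varphi=1/w-1$. The
operators $Av=-\varphi v$ and $Bv=K(\varphi v)$, defined when $v,\varphi v\in L^1$,
lead to the given $K$ and $w$, and $\cp(u)=0<e(u)$.
\end{proof}

As in \cite{BPP}, a capacity can be estimated as soon as the Green operator is known
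up to constants.

\begin{cor}
Consider two balanced pairs, the second one marked by primes. Suppose that $K$ and
$K'$ are stochastic, $Uu<\infty$ a.e.\ for all $u\in L^1_+$, and that
$c^{-1}U\le U'\le cU$ and $w\le cw'$ for a constant $c$. Then
\[
\lim_{t\to\infty}\|P'(t)u\|\ge c^{-4}\lim_{t\to\infty}\|P(t)u\|,\quad u\in L^1_+ .
\]
In particular, if $\{P(t)\}_{t\ge0}$ is stochastic then so is $\{P'(t)\}_{t\ge0}$.
\end{cor}
\begin{proof}
The two limits are the two capacities. If $v$ is a test function for the first, then
$v/c$ is one for the second, and the quotient is multiplied by at least $c^{-4}$. If
$f=0$, then $f'\le1-c^{-4}$, and Proposition~\ref{prop:f} applies.
\end{proof}

\begin{rem}\label{rem:test}
The following consequence of the definition will be used repeatedly. Let
$0\le v_j\le w$, let the numbers $\pr{Uu}{v_j}$ be finite and tend to infinity, and
let $U^*v_j\le M_j$ a.e.\ on $\{Uu>0\}$. Then
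\[
\cp(u)\ge\limsup_{j\to\infty}\frac{\pr{Uu}{v_j}}{2M_j}.
\]
\end{rem}

\section{Piecewise deterministic Markov processes}\label{sec:PDMP}

Let $\{X(t)\}_{t\ge0}$ be the minimal PDMP on a Borel space $E$ with a semiflow
$\pi$, a jump rate $\varphi$ and a jump kernel $\mathcal J$. Its jump times are
denoted by $t_n$, with $t_0=0$, and its explosion time by $t_\infty=\lim_nt_n$. We
keep the assumptions of \cite[Section 5]{TK}. Thus
$\phi_x(t)=\int_0^t\varphi(\pi_sx)\,ds$ is finite and tends to infinity with $t$,
the kernel $\mathcal J$ induces a stochastic operator $P$, and $A$ generates a
substochastic semigroup whose adjoint is $v\mapsto e^{-\phi_x(t)}v(\pi_tx)$.
Moreover, $\varphi u\in L^1$ and $\int_EAu\,dm=-\int_E\varphi u\,dm$ for
$u\in\DD(A)_+$. With $Bu=P(\varphi u)$ the pair $(A,B)$ is balanced, and
\begin{equation}\label{eq:wPDMP}
w(x)=\int_0^\infty e^{-t-\phi_x(t)}\,dt=1-\EE_xe^{-t_1}.
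\end{equation}
By \cite[Theorem 5.2]{TK}, $K$ is the transition operator of the chain
$\xi_n=X(t_n)$, and $f_\lambda(x)=\EE_xe^{-\lambda t_\infty}$ a.e. Hence
$f(x)=\PP_x(t_\infty<\infty)$ a.e., and Theorem~\ref{thm:main} takes the following
form.

\begin{cor}\label{cor:PDMP}
If $X(0)$ has the density $u$, then
\[
\PP_u(t_\infty=\infty)=\lim_{t\to\infty}\|P(t)u\|=1-e(u)+\cp(u).
\]
If $Uu<\infty$ a.e., then $\PP_u(t_\infty=\infty)=\cp(u)$.
\end{cor}

\section{Fragmentation models}\label{sec:frag}

Let $E=(0,\infty)$ and $m(dx)=x\,dx$. We consider the equations
\begin{equation}\label{eq:frag}
\frac{\partial u}{\partial t}=-\frac{\epsilon}{x}\frac{\partial}{\partial x}
\bigl(xg(x)u\bigr)-\varphi(x)u+\int_x^\infty b(x,y)\varphi(y)u(t,y)\,dy ,
\end{equation}
where $\int_0^yb(x,y)x\,dx=y$, and $\epsilon=0$, $1$, $-1$ for pure fragmentation,
growth and decay, respectively. The semiflow solves $x'=\epsilon g(x)$, and a jump
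from $z$ has the distribution $z^{-1}b(y,z)y\,dy$ on $(0,z)$. It is shown in
\cite[Section 6]{TK} that, under the conditions listed in each case below, these
models fit into Section~\ref{sec:PDMP}.

\subsection{Pure fragmentation}
Let $\epsilon=0$, let $\varphi$ be any positive Borel function, and let the kernel be
\emph{homogeneous}: $b(x,y)=h(x/y)/y$, where $h\ge0$ and $\int_0^1h(z)z\,dz=1$. Let
$(Y_n)_{n\ge1}$ be the partial sums of independent copies of $-\log\zeta$, where
$\zeta$ has the distribution $h(z)z\,dz$. Denote by $r$ the renewal density, i.e.\
the sum of the densities of the $Y_n$, and put
\[
\mu=\EE Y_1=\int_0^1|\log z|\,h(z)z\,dz\in(0,\infty],\qquad
W(y)=\frac1{1+\varphi(e^{-y})}.
\]

\begin{thm}\label{thm:hom}
The semigroup $\{P(t)\}_{t\ge0}$ is either stochastic or strongly stable, and the
following hold.
\begin{enumerate}
\item It is stochastic if and only if there are Borel functions $0\le v_j\le W$ on
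$(0,\infty)$ such that the integrals $\int v_jr\,dy$ are finite, tend to infinity,
and
\[
\iint_{0<y<z}v_j(y)v_j(z)r(y)r(z-y)\,dy\,dz
=O\Bigl(\Bigl(\int_0^\infty v_jr\,dy\Bigr)^2\Bigr).
\]
\item If $\mu<\infty$, then it is stochastic if and only if
\[
\int_0^1\frac{dx}{x(1+\varphi(x))}=\infty .
\]
\item If $\mu=\infty$, then there is no Borel function
$\Theta\colon(0,1)\times(0,\infty)\to[0,\infty]$ such that, for every $\varphi$, the
semigroup is stochastic if and only if $\int_0^1\Theta(x,\varphi(x))\,dx=\infty$.
\end{enumerate}
\end{thm}

Part (2) is an analogue of the test of D\"oring and Kyprianou \cite{DK}, which
excludes compound Poisson processes. With part (3) one may compare the results on
recurrent sets of lattice walks in \cite{bucy}.

\begin{proof}
Here $w=1/(1+\varphi)$, and $K^*f=f$ reads $f(x)=\EE f(xe^{-Y_1})$. The distribution
of $Y_1$ is absolutely continuous. So the Choquet--Deny theorem
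\cite[Chapter XI]{feller}, applied to mollifications of $y\mapsto f(e^{-y})$, shows
that $f$ is constant a.e. By Proposition~\ref{prop:f} the constant is $0$ or $1$,
which gives the dichotomy.

The function $h$, extended by zero, is a density with respect to $m$, and under
$\PP_h$ the chain is $(e^{-Y_1},e^{-Y_2},\dots)$. Since $r$ is locally integrable,
$e(h)=1$. Thus the semigroup is stochastic if and only if $\cp(h)>0$, and also if and
only if
\begin{equation}\label{eq:series}
\PP\Bigl(\sum_{n}W(Y_n)=\infty\Bigr)>0 .
\end{equation}
In the variable $y=-\log x$ we have
\[
\pr{Uh}v=\int_0^\infty vr\,dy,\qquad U^*v(y)=v(y)+\int_y^\infty v(z)r(z-y)\,dz .
\]
As $\int v^2r\le\int vr$ for $0\le v\le1$, this proves (1).

If $\mu<\infty$, then by Stone's theorem \cite{stone} we can write $r=r_1+r_2$ with
$r_1,r_2\ge0$, where $r_1$ is bounded, $r_1(y)\to1/\mu$ as $y\to\infty$, and $r_2$ is
integrable. The integral in (2) equals $\int_0^\infty W\,dy$. If it is finite, then
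$\int Wr\,dy<\infty$ and $\cp(h)=0$. Otherwise let $v_j=W1_{(0,j)}$. Then
\[
\int v_jr\,dy\ge\frac1{2\mu}\int v_j\,dy-\mathrm{const},\qquad
U^*v_j\le1+\int r_2\,dy+\|r_1\|_\infty\int v_j\,dy,
\]
and $\cp(h)>0$, by Remark~\ref{rem:test}.

To prove (3), suppose that $\mu=\infty$ and that such a function $\Theta$ exists.
Call a Borel set $F\subseteq(0,\infty)$ \emph{recurrent} if $(Y_n)$ visits it
infinitely often with positive probability. Let $\varphi_F(x)=1$ if $-\log x\in F$,
and $\varphi_F(x)=1/x$ otherwise. Since $\sum_ne^{-Y_n}<\infty$ a.s., condition
\eqref{eq:series} holds for $\varphi_F$ exactly when $F$ is recurrent. The choice
$F=\emptyset$ shows that $\int_0^1\Theta(x,1/x)\,dx<\infty$. Consequently,
\begin{equation}\label{eq:rho}
F\text{ is recurrent}\iff
\rho(F):=\int_0^11_F(-\log x)\Theta(x,1)\,dx=\infty .
\end{equation}
The measure $\rho$ has no atoms. By \eqref{eq:rho} it is finite on bounded sets and
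has infinite total mass.

There are $c>0$ and $R_0$ such that every bounded interval $J\subseteq[R_0,\infty)$
with $\rho(J)\ge1$ is visited with probability at least $c$. Indeed, otherwise there
would be bounded intervals $J_j\subseteq[j,\infty)$ with $\rho(J_j)\ge1$, visited
with probabilities less than $2^{-j}$. Their union would have infinite measure $\rho$
without being recurrent. Since $\mu=\infty$, the renewal theorem
\cite[Chapter XI]{feller} shows that for fixed $L$ the probability of visiting
$[R,R+L]$ tends to zero as $R\to\infty$. Hence
\begin{equation}\label{eq:short}
\rho([R,R+L])<1\quad\text{for all sufficiently large }R.
\end{equation}

Fix $N\in\mathbb N$. Choose $\delta,L>0$ such that, with probability at least $1/2$,
the first $N$ steps of the walk all exceed $\delta$ and $Y_N\le L$. Take
$R\ge\max(R_0,N)$ so large that \eqref{eq:short} holds from $R$ on, and take $R'$ with
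$\rho([R,R'])=1$. The interval $J=[R,R'+L]$ satisfies $\rho(J)\le2$. By the strong
Markov property at the first visit to $[R,R']$, with probability at least $c/2$ the
walk visits $N$ points of $J$ whose mutual distances exceed $\delta$. Divide $J$ into
finitely many intervals of length at most $\delta$. Keep each of them with probability
$1/N$, independently of each other and of the walk, and let $F_N\subseteq[N,\infty)$
be the union of those that are kept. Then
\[
\EE\rho(F_N)\le\frac2N,\qquad
\PP(\text{the walk visits }F_N)\ge\frac c2\Bigl(1-\Bigl(1-\frac1N\Bigr)^N\Bigr)
\ge\frac c4 .
\]
The random set $F=\bigcup_jF_{2^j}$ is independent of the walk, and $\rho(F)<\infty$
a.s. By Fatou's lemma, with probability at least $c/4$ the walk visits infinitely many
of the sets $F_{2^j}$, and hence visits $F$ infinitely often. By Fubini's theorem,
some realization of $F$ is recurrent and has finite measure $\rho$. This contradicts
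\eqref{eq:rho}.
\end{proof}

\subsection{Fragmentation with growth}
In the rest of the paper $g$ is continuous and strictly positive, $\varphi\ge0$ is
locally integrable on $(0,\infty)$, and $q=\varphi/g$. The kernel is \emph{separable}:
\[
b(x,y)=\frac{\beta(x)y}{\Lambda(y)},\qquad
\Lambda(y)=\int_0^y\beta(z)z\,dz\in(0,\infty),\quad \beta\ge0 .
\]
A jump from $z$ then has the distribution $d\Lambda/\Lambda(z)$ on $(0,z)$. We write
$\bar F(z)=\Lambda(z)^{-1}\int_0^zF\,d\Lambda$, and we denote by $\KK$ the transition
kernel of $(\xi_n)$.

Let $\epsilon=1$ and
\[
G(x)=\int_1^x\frac{dz}{g(z)},\qquad Q(x)=\int_1^xq(z)\,dz .
\]
As in \cite{TK}, we assume that $G(\infty)=Q(\infty)=\infty$. By \eqref{eq:wPDMP},
\[
w(x)=e^{G(x)+Q(x)}\int_x^\infty e^{-G(z)-Q(z)}\frac{dz}{g(z)} .
\]
Define, with values in $(0,\infty]$,
\[
\sigma(x)=\int_0^x\frac{e^{Q}}{\Lambda^2}\,d\Lambda,\qquad
H=\sigma+\frac{e^Q}{\Lambda},\qquad
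I=\int_0^1wHe^{-Q}\,d\Lambda .
\]
The function $H$ plays the role of a scale function, and the following result
resembles Feller's test for diffusions.

\begin{thm}\label{thm:growth}
The semigroup $\{P(t)\}_{t\ge0}$ is stochastic if and only if $I=\infty$. If
$I<\infty$, then $H$ is finite and non-decreasing, and
\begin{equation}\label{eq:rest}
\lim_{t\to\infty}\|P(t)u\|=\frac1{H(\infty)}\int_0^\infty H(x)u(x)x\,dx,
\quad u\in L^1_+,
\end{equation}
where the right-hand side is zero if $H(\infty)=\infty$. In particular, the semigroup
is strongly stable if and only if $I<\infty$ and $H(\infty)=\infty$.
\end{thm}
\begin{proof}
If $X(0)=x$, the position just before the first jump has the distribution
$e^{Q(x)-Q(z)}q(z)\,dz$ on $(x,\infty)$. Thus
\begin{equation}\label{eq:Kg}
\KK F(x)=e^{Q(x)}\int_x^\infty e^{-Q}\bar Fq\,dz
=\int\kappa(x,y)F(y)\,\eta(dy),
\end{equation}
where
\[
d\eta=e^{-Q}d\Lambda,\qquad
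\kappa(x,y)=e^{Q(x)+Q(y)}\int_{\max(x,y)}^\infty\frac{e^{-Q}q}{\Lambda}\,dz .
\]
All jumps go downwards, so $X(t)\le\pi_tx$. Hence the process needs at least the time
$G(a)-G(x)$ to reach a level $a>x$.

\emph{Step 1: the case $\sigma\equiv\infty$.} Here $I=\infty$. For $x<a$ let $\psi(x)$
be the probability that $X(t)<a$ for all $t<t_\infty$. Conditioning on the first jump
gives $\psi(x)=e^{Q(x)}\int_x^ae^{-Q}\bar\psi q\,dz$. So $\psi$ and $\bar\psi$ are
locally absolutely continuous, $\psi(a-)=0$, and
\[
\psi'=q(\psi-\bar\psi),\qquad \bar\psi'=(\Lambda'/\Lambda)(\psi-\bar\psi).
\]
It follows that $\psi-\bar\psi=ce^Q/\Lambda$ for a constant $c$, and
$d\bar\psi=ce^Q\Lambda^{-2}d\Lambda$. Since $\bar\psi$ is bounded and
$\sigma\equiv\infty$, we get $c=0$, and then $\psi=0$. Therefore
$t_\infty\ge G(a)-G(x)$ a.s.\ for every $a$, and the semigroup is stochastic.

\emph{Step 2: the Green function when $\sigma$ is finite.} For $x<y$ we have
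$\sigma(y)\ge e^{Q(x)}(1/\Lambda(x)-1/\Lambda(y))$. As $\Lambda(0+)=0$, this gives
$\limsup_{x\to0}e^{Q(x)}/\Lambda(x)\le\sigma(y)$ for every $y$. Thus $H(0+)=0$.
Differentiation shows that $H'=e^Qq/\Lambda$ and $d(\Lambda\sigma)=H\,d\Lambda$.
Hence $H$ is non-decreasing, $0<H<H(\infty)$, and $\bar H=\sigma$.

Fix $y$ and let $H_y(x)=H(\min(x,y))$. Then $\bar H_y(z)=\sigma(z)$ for $z\le y$, and
$\bar H_y(z)=H(y)-e^{Q(y)}/\Lambda(z)$ for $z\ge y$. We claim that
\begin{equation}\label{eq:pois}
H_y-\KK H_y=\kappa(\cdot,y).
\end{equation}
On $[y,\infty)$ this is immediate from \eqref{eq:Kg}. On $(0,y)$ the derivative of
$e^{-Q}(H_y-\KK H_y)$ is $e^{-Q}q(e^Q/\Lambda-H+\sigma)=0$, and
$e^{-Q}\kappa(\cdot,y)$ is constant there too. So \eqref{eq:pois} follows by
continuity.

Let $\kappa_n(x,\cdot)$ be the density of $\xi_n$ under $\PP_x$ with respect to
$\eta$, and let $\Gamma=\sum_{n\ge1}\kappa_n$. Iterating \eqref{eq:pois} we get
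\begin{equation}\label{eq:iter}
H_y(x)=\sum_{n=1}^N\kappa_n(x,y)+\EE_xH_y(\xi_N).
\end{equation}
Thus $\Gamma(x,y)\le H(y)$, and the chain visits each compact subset of $(0,\infty)$
only finitely often. Letting $y\to\infty$ in \eqref{eq:pois} shows that $H(\xi_n)$ is
a nonnegative supermartingale, so it has a finite limit. If $H(\infty)=\infty$, it
follows that $\xi_n\to0$ a.s. If $H(\infty)<\infty$, then almost surely $\xi_n\to0$ or
$\xi_n\to\infty$. In this case $\Lambda(\infty)=\infty$, because $e^Q/\Lambda\le H$.
Since $\kappa(x,y)\le e^{Q(x)}/\Lambda(y)$ for $y>x$, we obtain $\KK H=H$ from
\eqref{eq:pois}, and $H(\xi_n)$ is a bounded martingale. In both cases
\[
p(x):=\PP_x(\xi_n\to0)=1-\frac{H(x)}{H(\infty)}>0 .
\]
Letting $N\to\infty$ in \eqref{eq:iter} we find that
$\Gamma(x,y)=H_y(x)-(1-p(x))H(y)$. In particular, $\Gamma(x,y)=p(x)H(y)$ for $y\le x$.

\emph{Step 3: conclusion when $\sigma$ is finite.} If $\xi_n\to\infty$ then
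$t_\infty=\infty$, because $G(\infty)=\infty$. So $f\le p$. If $I<\infty$, then
$\EE_xZ(w1_{(0,1)})\le1+I$, and hence $Z(w)<\infty$ a.s.\ on $\{\xi_n\to0\}$. By
Proposition~\ref{prop:f} we have $f=p$. This proves \eqref{eq:rest} and shows that the
semigroup is not stochastic.

Now let $I=\infty$, and let $u$ be a density vanishing on $(0,a)$, where $0<a<1$. Put
$v_j=w1_{(1/j,a)}$ and $I_j=\int v_jH\,d\eta$. The numbers $I_j$ are finite and tend to
infinity, and
\[
\pr{Uu}{v_j}=\pr up\,I_j,\qquad U^*v_j\le1+I_j .
\]
By Remark~\ref{rem:test}, $\cp(u)\ge\pr up/2$. Since $u$ was arbitrary,
\eqref{eq:fcap} gives $f\le1-p/2$ a.e. Together with $f\le p$ this yields $f\le2/3$,
and so $f=0$, by Proposition~\ref{prop:f}.
\end{proof}

\begin{exmp}
With growth the dichotomy of Theorem~\ref{thm:hom} can fail, even for a homogeneous
kernel. Let $b(x,y)=2/y$, so that $\Lambda(x)=x^2$. Let $g=1$, $\varphi(x)=3/x$ for
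$x<1$, and $\varphi(x)=1/x$ for $x\ge1$. Then $H(x)=3x$ for $x\le1$ and $H(x)=4-1/x$
for $x\ge1$. On $(0,1)$ we have $w(x)\le x/2+x^3$, so
$I=6\int_0^1w(x)x^{-1}dx<\infty$. Thus the fraction $H(x)/4$ of the mass starting at
size $x$ stays in the system forever, and the rest is lost.
\end{exmp}

\subsection{Fragmentation with decay}
Let $\epsilon=-1$ and redefine
\[
G(x)=\int_x^1\frac{dz}{g(z)},\qquad Q(x)=\int_x^1q(z)\,dz,\qquad
H(x)=\int_x^1\frac{e^{Q}q}{\Lambda}\,dz .
\]
As in \cite{TK}, we assume that $G(0+)=Q(0+)=\infty$. Now
\[
w(x)=e^{G(x)+Q(x)}\int_0^xe^{-G(z)-Q(z)}\frac{dz}{g(z)},
\]
and we again put $d\eta=e^{-Q}d\Lambda$ and $I=\int_0^1wH\,d\eta$.

\begin{thm}\label{thm:decay}
The semigroup $\{P(t)\}_{t\ge0}$ is stochastic if $I=\infty$, and it is strongly
stable if $I<\infty$.
\end{thm}
\begin{proof}
We have $\KK F(x)=e^{Q(x)}\int_0^xe^{-Q}\bar Fq\,dz$. The density of $\KK(x,\cdot)$
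with respect to $\eta$ vanishes for $y\ge x$, and for $y<x$ it is
\[
\kappa(x,y)=e^{Q(x)+Q(y)}\int_y^x\frac{e^{-Q}q}{\Lambda}\,dz .
\]
Fix $y$ and let $F=\max(H(y)-H,0)$. This function is non-decreasing and vanishes on
$(0,y]$. For $z>y$, integration by parts gives
$\bar F(z)=F(z)-(e^{Q(y)}-e^{Q(z)})/\Lambda(z)$. Hence on $(y,\infty)$
\[
\bigl(e^{-Q}(F-\KK F)\bigr)'=e^{-Q}q\Bigl(F-\bar F+\frac{e^Q}{\Lambda}\Bigr)
=e^{Q(y)}\frac{e^{-Q}q}{\Lambda},
\]
which shows that $F-\KK F=\kappa(\cdot,y)$. Under $\PP_x$ the sequence $(\xi_n)$
decreases. It tends to zero, because $\Lambda(\xi_n)/\Lambda(x)$ is bounded by a
product of $n$ independent variables uniformly distributed on $(0,1)$. Therefore
$\EE_xF(\xi_N)\to0$ and, iterating as in \eqref{eq:iter}, we obtain the Green function
\[
\Gamma(x,y)=H(y)-H(x)\ \text{ for }y<x,\qquad \Gamma(x,y)=0\ \text{ for }y\ge x .
\]
Note that $H(0+)=\infty$, since $H(y)\ge(e^{Q(y)}-1)/\Lambda(1)$ for $y<1$.

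If $I<\infty$, then $\EE_xZ(w)<\infty$ for every $x$, and $f=1$, by
Proposition~\ref{prop:f}. Suppose that $I=\infty$, and let $u$ be a density supported
in a compact interval $[a_1,a_2]\subset(0,\infty)$. Choose $0<a<\min(a_1,1)$ with
$H(a)\ge2\max(|H(a_1)|,|H(a_2)|)$. For $y<a$ we then have $\Gamma(x,y)\ge H(y)/2$ if
$x\in[a_1,a_2]$, and $\Gamma(x,y)\le2H(y)$ if $x\le a_2$. Let $v_j=w1_{(1/j,a)}$ and
$I_j=\int v_jH\,d\eta$. The numbers $I_j$ are finite and tend to infinity, and
\[
I_j/2\le\pr{Uu}{v_j}\le2I_j,\qquad U^*v_j\le1+2I_j\ \text{ on }(0,a_2].
\]
Since $Uu$ vanishes outside $(0,a_2]$, Remark~\ref{rem:test} gives $\cp(u)\ge1/8$.
Hence $f\le7/8$ a.e., by \eqref{eq:fcap}, and $f=0$, by Proposition~\ref{prop:f}.
\end{proof}

\end{document}
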